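# A short proof of the pinched-up limit theorem for the periodic KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Liu found the fluctuations of the periodic KPZ fixed point conditioned on a large height at one point, in three regimes of the period. We give a single short proof for all three. After differentiation in all the heights, the leading term of the multipoint distribution formula becomes a product of heat kernels on a cylinder, from which the limit can be read off. The proof also gives convergence in total variation at distinct times. A separate argument removes the upper bound on the period, as Baik and Liu expected to be possible.

## 1. Introduction

Let $\mathcal H_1$ be the periodic KPZ fixed point with period $1$ and periodic narrow wedge initial condition. It is defined by the finite-dimensional distributions computed in [BL19]; see [BLL, §1.2] and [ACS] for its construction. The field of period $p$ is $\mathcal H_p(\gamma,\tau)=p^{1/2}\mathcal H_1(\gamma/p,\tau/p^{3/2})$.

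We let $\ell\to\infty$, allow $p$ to depend on $\ell$, and put

$$r=p\ell^{1/4},\qquad Y(x,t)=\frac{\mathcal H_p(x\ell^{-1/4},t)-t\ell}{\ell^{1/4}}.$$

As in [BL24], conditioning on $\mathcal H_p(0,1)=\ell$ means letting $\varepsilon\downarrow0$ in

$$\mathbb P_{\ell,\varepsilon}=\mathbb P\big(\,\cdot\mid |Y(0,1)|<\varepsilon\big).$$

We write $\overline{\lim}$ for $\limsup_{\ell\to\infty}\limsup_{\varepsilon\downarrow0}$.

Let $B$ and $W$ be independent standard Brownian bridges. For $0<r<\infty$, let $k_r$ be an independent random integer with $\mathbb P(k_r=k)\propto e^{-k^2r^2/2}$. Then $W_r(t)=W(t)+trk_r$, taken modulo $r$, is the Brownian bridge on $\mathbb R/r\mathbb Z$. Define

$$X_r(x,t)=B(t)-\operatorname{dist}(W_r(t)-x,\,r\mathbb Z),$$

$$X_\infty(x,t)=B(t)-|W(t)-x|,\qquad X_0(x,t)=B(t).$$

These fields are continuous. Their finite-dimensional laws are continuous in $r\in[0,\infty]$. Indeed, the law of $k_r$ is continuous in $r$, $\mathbb P(k_r=0)\to1$ as $r\to\infty$, and $|X_r-X_0|\le r/2$.

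**Theorem 1.** *Let $\ell\to\infty$ with $p\ge 3\ell^{-1}\log\ell$. Fix points $(x_1,t_1),\dots,(x_d,t_d)\in\mathbb R\times(0,1)$. Let $\mathbf Y$ and $\mathbf X_r$ be the vectors of values of $Y$ and $X_r$ at these points.*

*(a) If $r\to r_*\in[0,\infty]$, then for every $\mathbf h\in\mathbb R^d$,*

$$\overline{\lim}\ \big|\mathbb P_{\ell,\varepsilon}(\mathbf Y\ge\mathbf h)-\mathbb P(\mathbf X_{r_*}\ge \mathbf h)\big|=0 .$$

*(b) If the times are distinct, then $\lim_{\varepsilon\downarrow0}\mathbb P_{\ell,\varepsilon}(\mathbf Y\ge \mathbf h)$ exists for large $\ell$. Moreover, whether or not $r$ converges,*

$$\overline{\lim}\ d_{\rm TV}\big(\mathbb P_{\ell,\varepsilon}(\mathbf Y\in\cdot),\,\mathbb P(\mathbf X_r\in\cdot)\big)=0 .$$

*(c) The density of $\mathcal H_p(0,1)$ at $\ell$ is*

$$(1+o(1))\,\frac{e^{-\frac43\ell^{3/2}}}{8\pi\ell}\sum_{k\in\mathbb Z}e^{-k^2r^2/2}.$$

### Previous results

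Liu and Wang [LW] obtained the limit $X_\infty$ for the KPZ fixed point on the line. Baik and Liu [BL24, Theorems 1.2–1.5] proved (a) and (c) in three regimes:

- $p\gg\ell^{-1/4}$ and $\log p\ll\ell^{3/2}$, with limit $X_\infty$;
- $p=r\ell^{-1/4}$ with $r$ fixed, with limit $X_r$;
- $\ell^{-1}\log\ell\ll p\ll\ell^{-1/4}$, with limit $X_0$.

Theorem 1 contains all three. I know of no proof other than theirs. The related works [GHZ, LZ, LLY] on upper-tail conditioning concern the line.

The proof in [BL24, §§2–5] differentiates a Fredholm series and splits the result into four pieces. It finds the limit of the main piece separately in each regime, and bounds the remainder separately in two ranges of $p$. The probabilistic meaning of the limiting integrals is then guessed and verified.

### What is new

The proof below makes four simplifications.

1. We allow complex heights. Cauchy's estimates then control all derivatives, so the Fredholm series is never differentiated explicitly.
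2. One elementary estimate (Lemma 2) and a crude use of Hadamard's inequality bound the whole remainder.
3. The sums over Bethe roots, combined with the contour integrals, are Fourier inversion on the cylinder $(\mathbb R/r\mathbb Z)\times\mathbb R$. This gives one asymptotic formula, uniform in $r$, with no cases.
4. We compute the joint density. The one-line identity (13) then produces the distance on the circle, so the limit does not have to be guessed.

The total variation statement is new, as is the range of $p$. In particular, Baik and Liu expected that the condition $\log p\ll\ell^{3/2}$ is unnecessary, and left this open. Sections 2–7 prove Theorem 1 under that condition, and so prove their theorems in full. Section 8 removes it.

Several ideas come from [LW] and [BL24]: isolating the first nontrivial term of the series, the scale of the contours, the Cauchy determinant form, the residue argument in Section 4, and the reduction to distinct times. We reprove what we use. The only result about $\mathcal H_p$ that we quote is formula (1), which is also the starting point of [BL24].

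## 2. The distribution formula

Let $m\ge1$, $0=\tau_0<\tau_1<\dots<\tau_m$ and $\gamma_0=\beta_0=0$. Write $\Delta y_j=y_j-y_{j-1}$ for any sequence $y$. By [BL19, (7.17) and Lemma 2.10],

$$
\begin{aligned}
&\mathbb P\big(\mathcal H_p(\gamma_j,\tau_j)\ge\beta_j\text{ for }j<m,\ \ \mathcal H_p(\gamma_m,\tau_m)\le\beta_m\big)\\
&\qquad=(-1)^{m-1}\oint\!\cdots\!\oint\sum_{\mathbf n\in\mathbb Z_{\ge0}^m}I_{\mathbf n}(\mathbf z)\prod_{j=1}^m\frac{dz_j}{2\pi \mathrm i z_j},
\end{aligned}\tag{1}
$$

where the contours are circles with $0<|z_1|<\dots<|z_m|<1$.

We now define $I_{\mathbf n}$. The variables $U,V$ of [BL19] are our $-\mathbf a,\mathbf b$. Put $z_0=z_{m+1}=0$, $\mathbf n!=\prod n_j!$, $|\mathbf n|=\sum n_j$, and

$$R(z)=\{a: e^{-a^2/2}=z,\ \operatorname{Re}a>0\}.$$

We call the elements of $R(z_j)$ the *roots of level $j$*. Then

$$I_{\mathbf n}=\frac{e^{\Phi}Z_{\mathbf n}}{(\mathbf n!)^2}\sum_{\substack{\mathbf a^j,\mathbf b^j\in R(z_j)^{n_j}\\ 1\le j\le m}}\Pi\ \prod_{j=1}^m\prod_{k=1}^{n_j}w_j^+(a^j_k)\,w_j^-(b^j_k),$$

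where

$$Z_{\mathbf n}=\prod_{j=1}^{m-1}\Big(1-\frac{z_j}{z_{j+1}}\Big)^{n_{j+1}}\Big(1-\frac{z_{j+1}}{z_j}\Big)^{n_j-1},$$

$$w_j^\pm(a)=\frac1a\exp\Big(\frac{\Delta\tau_j}{3p^{3/2}}a^3\pm\frac{\Delta\gamma_j}{2p}a^2-\frac{\Delta\beta_j}{p^{1/2}}a+\theta_j(a)\Big),$$

$$\Pi=\prod_{j=1}^m(-1)^{n_j}\frac{V(\mathbf a^j)^2V(\mathbf b^j)^2}{[\mathbf a^j+\mathbf b^j]^2}\ \prod_{j=1}^{m-1}\frac{[\mathbf a^j+\mathbf b^{j+1}]\,[\mathbf b^j+\mathbf a^{j+1}]}{[\mathbf a^j-\mathbf a^{j+1}]\,[\mathbf b^j-\mathbf b^{j+1}]}.$$

Here $V$ is the Vandermonde product and $[\mathbf a\pm\mathbf b]=\prod_{k,k'}(a_k\pm b_{k'})$. The two remaining functions, which will be negligible, are

$$\Phi=\sum_{j=1}^m\Big(\frac{\Delta\beta_j}{p^{1/2}}A_1(z_j)+\frac{\Delta\tau_j}{p^{3/2}}A_2(z_j)+2A_0(z_j,z_j)-2A_0(z_j,z_{j+1})\Big),$$

$$\theta_j(a)=2\chi(a,z_j)-\chi(a,z_{j-1})-\chi(a,z_{j+1}),$$

with $A_1=-\mathrm{Li}_{3/2}/\sqrt{2\pi}$, $A_2=-\mathrm{Li}_{5/2}/\sqrt{2\pi}$, and

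$$A_0(z,z')=\frac1{4\pi}\sum_{k,k'\ge1}\frac{z^kz'^{k'}}{(k+k')\sqrt{kk'}},\qquad \chi(a,z)=-\int_0^\infty \mathrm{Li}_{1/2}\big(ze^{-as-s^2/2}\big)\frac{ds}{\sqrt{2\pi}}.$$

The functions $A_0,A_1,A_2,\chi$ are holomorphic for $|z|,|z'|<1$ and $\operatorname{Re}a>0$. By comparison with a geometric series, each has modulus at most $|z|$ when $|z|,|z'|\le\frac12$.

Cauchy's determinant formula gives

$$\Pi=\pm\prod_{j=0}^m\det K_j,\qquad K_j=\Big(\frac1{y+y'}\Big)_{y\in(\mathbf a^j,-\mathbf b^{j+1}),\ y'\in(\mathbf b^j,-\mathbf a^{j+1})}.\tag{2}$$

Levels $0$ and $m+1$ are empty, and the sign depends only on $\mathbf n$.

## 3. Coordinates and one estimate

Fix $0=t_0<t_1<\dots<t_m=1$ and real $x_j$ with $x_0=x_m=0$. Set $h_0=0$, and in (1) take

$$\tau_j=t_j,\qquad \gamma_j=x_j\ell^{-1/4},\qquad \beta_j=t_j\ell+h_j\ell^{1/4}.$$

Put $N=\ell^{3/4}$, so that $p\ell=rN$. We assume $\ell\ge3$, so that $N\ge2$ and $p\ell\ge1$.

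**Convention.** On the right side of (1), $\mathbf h=(h_1,\dots,h_m)$ ranges over an arbitrary bounded subset of $\mathbb C^m$. Constants $C,c_0>0$ and error terms are uniform in $\mathbf h$ in that set, in $p\ge3\ell^{-1}\log\ell$, and in $\mathbf n$.

For a spacing $\delta\in(0,1]$, use the circles

$$|z_j|=e^{-p\ell/2-r\delta(m-j)}.$$

On them, $|z_j|\le N^{-2}$. Also $p^{-1/2}|\Delta\beta_j|\le CN^2(p\ell)^{-1/2}$ and $p^{-3/2}=N^2(p\ell)^{-3/2}$. Hence

$$|\Phi|+|\theta_j|\le C\big((p\ell)^{-1/2}+N^{-2}\big)=o(1).\tag{3}$$

Parametrize a root $a$ by $a^2=p\ell+2r\xi$, that is,

$$a=\sqrt{p\ell}\,\sigma(\xi),\qquad \sigma(\xi)=\sqrt{1+2\xi/N}.$$

For a root called $b$, we write $\zeta$ in place of $\xi$. At level $j$ we have $z_j=e^{-p\ell/2-r\xi}$. So $\xi$ runs over a translate of $\frac{2\pi\mathrm i}{r}\mathbb Z$ on the line $\operatorname{Re}\xi=\delta(m-j)$, and

$$\sum_\xi e^{-|\xi|}\le C(1+r).\tag{4}$$

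For $\operatorname{Re}\xi\ge0$ we have $\operatorname{Re}\sigma\ge1$, $|\arg\sigma|\le\pi/4$ and $|\sigma|^2\le1+|\xi|$.

Define $\eta=N(\sigma-1)$ and $g=N^2(\sigma^3/3-\sigma+2/3)$, and put

$$F_j^\pm(\xi)=e^{\Delta t_j\,g(\xi)\pm\Delta x_j\,\xi-\Delta h_j\,\eta(\xi)},\qquad \kappa_j=e^{-\frac43N^2\Delta t_j-2N\Delta h_j}.$$

Substitution gives

$$w_j^+(a)\,w_j^-(b)=\kappa_j\,\frac{F_j^+(\xi)F_j^-(\zeta)}{ab}\,e^{\theta_j(a)+\theta_j(b)}.\tag{5}$$

We write $\kappa=\prod_j\kappa_j=e^{-\frac43N^2-2Nh_m}$.

**Lemma 2.** *For every $A>0$ there is a $C$ such that $|F_j^\pm(\xi)|\le Ce^{-A|\xi|}$ on the strip $0\le\operatorname{Re}\xi\le m$. As $N\to\infty$, we have $\sigma\to1$, $\eta\to\xi$ and $g\to\xi^2$, uniformly on bounded subsets of the strip.*

*Proof.* We have $\eta(0)=g(0)=0$, $\eta'=1/\sigma$ and $g'=2\xi/\sigma$. This gives the limits. With $y=\operatorname{Im}\xi$, it also gives $|\eta(\xi)|\le|\xi|$ and $|g(\xi)-g(\mathrm iy)|\le2m|\xi|$. Finally,

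$$\operatorname{Re}g(\mathrm iy)=-\int_0^{y}2s\operatorname{Re}\frac1{\sigma(\mathrm is)}\,ds\le-\frac{y^2}{\sqrt{2(1+|y|)}}.$$

Since $\Delta t_j>0$, this term dominates any multiple of $|\xi|$. ∎

## 4. Only one term matters

In this section take $\delta=\min(1,1/r)$, so that $1/N\le r\delta\le1$.

### A bound for every term

Every root has real part at least $1$. An entry of $K_j$ is either $\pm1/(c+c')$ with roots $c,c'$ on the same level, or $\pm1/(c-c')$ with roots on adjacent levels. In both cases its modulus is at most $N|c||c'|$. This is clear in the first case, and in the second

$$\frac1{|c-c'|}=\frac{|c+c'|}{|c^2-c'^2|}\le\frac{2|c||c'|}{2r\delta}.$$

The size $k=n_j+n_{j+1}$ of $K_j$ satisfies $k^k\le e^kk!\le(2e)^k\,n_j!\,n_{j+1}!$. Each root occurs in two of the matrices. So Hadamard's inequality gives

$$|\Pi|\le\mathbf n!\,(2eN^2)^{|\mathbf n|}\prod_{c}|c|^2,$$

where the product runs over all $2|\mathbf n|$ roots.

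The sums over the roots now factor. By (3)–(5) and Lemma 2, each contributes at most $C\sqrt{rN}(1+r)$, apart from the factors $\kappa_j$. Also $|Z_{\mathbf n}|\le 16^{|\mathbf n|}N^m$, because $1+1/N\le|z_{j+1}/z_j|\le e$. Therefore

$$|I_{\mathbf n}|\le\frac{M^{|\mathbf n|+m}}{\mathbf n!}\prod_j|\kappa_j|^{n_j},\qquad M=CN^3(1+r)^3.\tag{6}$$

All the sums converge absolutely, so (1) can be integrated term by term. Put

$$T_{\mathbf n}=\oint\!\cdots\!\oint I_{\mathbf n}\prod_j\frac{dz_j}{2\pi\mathrm iz_j}.$$

By (6), $\sum_{\mathbf n}T_{\mathbf n}$ is entire in $\mathbf h$. Hence $(Y(x_j,t_j))_{j=1}^m$ has the continuous density

$$f_m=\partial_1\cdots\partial_m\sum_{\mathbf n}T_{\mathbf n},\qquad \partial_j=\partial/\partial h_j .$$

### Terms with an empty level

Let $k$ be the least index with $n_k=0$. A summand of $I_{\mathbf n}$ depends on $z_k$ only through the holomorphic functions $\Phi$ and $\theta_{k\pm1}$, and through the factors

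$$\Big(1-\frac{z_k}{z_{k-1}}\Big)^{n_{k-1}-1}\quad(\text{if }k>1),\qquad \Big(1-\frac{z_k}{z_{k+1}}\Big)^{n_{k+1}}\frac{z_k}{z_k-z_{k+1}}\quad(\text{if }k<m).$$

Both are holomorphic inside the $z_k$ circle, since $n_{k-1}\ge1$ and $|z_k|<|z_{k+1}|$. So the $z_k$ integral evaluates the summand at $z_k=0$.

If $k<m$, the result is $0$. If $k=m$, the result does not depend on $h_m$, since $A_1(0)=0$ and level $m$ has no roots. Thus, with $\mathbf 1=(1,\dots,1)$,

$$f_m=\partial_1\cdots\partial_m\sum_{\mathbf n\ge\mathbf 1}T_{\mathbf n}.\tag{7}$$

### Higher terms

For large $\ell$ we have $|\kappa_j|\le e^{-N^2\Delta t_j}$. If $\log p\ll\ell^{3/2}$, then $\log M=o(N^2)$. In that case $M^{2m}\big(e^{M\sum_j|\kappa_j|}-1\big)\le e^{-c_0N^2}$ for large $\ell$, and summing (6) gives

$$\sum_{\mathbf n\ge\mathbf 1,\ \mathbf n\ne\mathbf 1}|T_{\mathbf n}|\le|\kappa|\,e^{-c_0N^2}.\tag{8}$$

This is the only place where an upper bound on $p$ is used.

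## 5. The leading term

The function $I_{\mathbf 1}$ is holomorphic on $\{0<|z_1|<\dots<|z_m|<1\}$. Indeed, its series converges locally uniformly, since $\operatorname{Re}a^3\sim-|a|^3/\sqrt2$ along $R(z)$. We may therefore compute $T_{\mathbf 1}$ with $\delta=1$.

### The measure

Level $j$ now has one pair of roots, with coordinates $\xi_j,\zeta_j$. Write

$$\xi_j+\zeta_j=\omega,\qquad \xi_j-\zeta_j=\mathrm ik,\qquad k\in\tfrac{2\pi}r\mathbb Z.$$

As $z_j$ goes round its circle, the lattice of values of $\xi_j$ slides by one step and covers its line exactly once. For fixed $k$ we have $\frac{dz_j}{2\pi\mathrm iz_j}=\frac r{2\pi}|d\xi_j|=\frac r{4\pi}|d\omega|$. So

$$\oint\frac{dz_j}{2\pi\mathrm iz_j}\sum_{a,b\in R(z_j)}=\frac{r^2}2\int d\mu_j,\qquad \int d\mu_j:=\frac1r\sum_{k\in\frac{2\pi}r\mathbb Z}\ \int_{\operatorname{Re}\omega=2(m-j)}\frac{|d\omega|}{2\pi}.\tag{9}$$

The measure $\mu_j$ performs Fourier inversion on the cylinder. Let $\phi_t$ be the centred Gaussian density of variance $t$. The heat kernel on $(\mathbb R/r\mathbb Z)\times\mathbb R$ is

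$$q_t(x,h)=\phi_t(h)\sum_{n\in\mathbb Z}\phi_t(x+nr).$$

Since $\xi_j^2+\zeta_j^2=(\omega^2-k^2)/2$, a Gaussian integral in $\omega$ and Poisson summation in $k$ give

$$\int e^{t(\xi_j^2+\zeta_j^2)+x(\xi_j-\zeta_j)-h(\xi_j+\zeta_j)}\,d\mu_j=q_t(x,h).\tag{10}$$

Put $q=q_1(0,0)=\frac1{2\pi}\sum_ne^{-n^2r^2/2}$. The terms with $|n|\le1/r$ show that $q\ge c_0(1+1/r)$.

### The integrand

For $j<m$ put $u_j=\xi_j-\xi_{j+1}$ and $v_j=\zeta_j-\zeta_{j+1}$. Then

$$\operatorname{Re}u_j=\operatorname{Re}v_j=1,\qquad z_j/z_{j+1}=e^{-ru_j}=e^{-rv_j}.$$

Write $\langle\xi,\xi'\rangle=(\sigma(\xi)+\sigma(\xi'))/2$. Roots $c,c'$ with coordinates $\xi,\xi'$ satisfy

$$c+c'=2\sqrt{p\ell}\,\langle\xi,\xi'\rangle,\qquad \frac1{c-c'}=\frac{\sqrt{p\ell}\,\langle\xi,\xi'\rangle}{r(\xi-\xi')}.$$

Hence, for $\mathbf n=\mathbf 1$,

$$\frac{\Pi}{\prod_ja^jb^j}=\frac{(-1)^m}{4N^2r^{2m}}\cdot\frac{Q}{\prod_{j<m}u_jv_j},$$

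where

$$Q=\frac{\prod_{j<m}\langle\xi_j,\zeta_{j+1}\rangle\langle\zeta_j,\xi_{j+1}\rangle\langle\xi_j,\xi_{j+1}\rangle\langle\zeta_j,\zeta_{j+1}\rangle}{\prod_{j\le m}\sigma(\xi_j)\sigma(\zeta_j)\langle\xi_j,\zeta_j\rangle^2}.$$

The factor $Q$ is bounded by a fixed polynomial in the $|\xi_j|,|\zeta_j|$, and tends to $1$ uniformly on bounded sets.

Combine this with (5), (9) and $Z_{\mathbf 1}=\prod_{j<m}(1-e^{-ru_j})$. With $\mu=\mu_1\otimes\dots\otimes\mu_m$, we get exactly

$$T_{\mathbf 1}=-\frac{\kappa}{8N^2}\int\Lambda J\,d\mu,$$

where

$$J=\prod_{j<m}\frac{e^{-ru_j}-1}{2u_jv_j},\qquad \Lambda=e^\Phi Q\prod_{j=1}^mF_j^+(\xi_j)F_j^-(\zeta_j)\,e^{\theta_j(a^j)+\theta_j(b^j)}.$$

### The approximation

Define

$$G=\prod_{j=1}^me^{\Delta t_j(\xi_j^2+\zeta_j^2)+\Delta x_j(\xi_j-\zeta_j)-\Delta h_j(\xi_j+\zeta_j)},\qquad S(\mathbf h)=\int GJ\,d\mu,$$

and let $L=\sum_j(|\xi_j|+|\zeta_j|)$. By (3) and Lemma 2, we have $|\Lambda|+|G|\le Ce^{-2L}$, and $\Lambda-G\to0$ uniformly for bounded $L$. These two facts give

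$$|\Lambda-G|\le o(1)\,e^{-L}.$$

Since $|e^{-ru_j}-1|\le\min(2,r|u_j|)$ and $|u_j|,|v_j|\ge1$, we have $|J|\le\min(1,r)^{m-1}$. Since $|\xi_j|+|\zeta_j|\ge(|\omega|+|k|)/2$, we have $\int e^{-|\xi_j|-|\zeta_j|}d\mu_j\le C(1+1/r)$. Thus, for every $r$,

$$\int e^{-L}|J|\,d\mu\le C(1+1/r)^m\min(1,r)^{m-1}\le C'q .$$

Together with (8), this proves

$$\Psi:=-\frac{8N^2}{\kappa}\sum_{\mathbf n\ge\mathbf 1}T_{\mathbf n}=S+o(q),\qquad S=O(q).\tag{11}$$

## 6. The density

The functions $\Psi$ and $S$ are entire, and (11) holds uniformly on bounded subsets of $\mathbb C^m$. By Cauchy's estimates, it also holds for their partial derivatives. Recall that $\kappa=e^{-\frac43N^2-2Nh_m}$. So (7) gives

$$f_m=\frac{\kappa}{4N}\Big(1-\frac{\partial_m}{2N}\Big)\partial_1\cdots\partial_{m-1}\Psi=\frac{\kappa}{4N}\big(\partial_1\cdots\partial_{m-1}S+o(q)\big).\tag{12}$$

Now take $\mathbf h$ real, with $h_m=0$. For $j<m$, the function $G$ depends on $(x_j,h_j)$ only through the factor

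$$e^{x_j(u_j-v_j)-h_j(u_j+v_j)}.$$

So $\partial_j$ multiplies the $j$th factor of $J$ by $-(u_j+v_j)$. Whenever $e^{-ru}=e^{-rv}$,

$$-(u+v)\,\frac{e^{-ru}-1}{2uv}=\frac{1-e^{-ru}}{2u}+\frac{1-e^{-rv}}{2v}=\int_{-r/2}^{r/2}e^{s(u-v)-|s|(u+v)}\,ds.\tag{13}$$

The two middle terms are the integrals over $s<0$ and $s>0$.

Multiplying $G$ by the integrand of (13) replaces $(x_j,h_j)$ by $(x_j+s,\,h_j+|s|)$. After this is done for every $j<m$, nothing couples different levels. Fubini's theorem and (10) then give

$$\partial_1\cdots\partial_{m-1}S=\int_{[-r/2,r/2]^{m-1}}\prod_{j=1}^mq_{\Delta t_j}\big(\Delta(x+s)_j,\ \Delta(h+|s|)_j\big)\,ds_1\cdots ds_{m-1},\tag{14}$$

where $s_0=s_m=0$.

The pair $(W_r,B)$ is the Brownian bridge on the cylinder. Its joint density at times $t_1,\dots,t_{m-1}$ and points $(y_j,y_j')$ is

$$q^{-1}\prod_{j=1}^mq_{\Delta t_j}(\Delta y_j,\Delta y'_j),$$

with both endpoints at the origin. Substitute $y_j=x_j+s_j$ with $|s_j|\le r/2$, and $y_j'=h_j+|s_j|$. Then $h_j$ is the value of $X_r(x_j,t_j)$, and the Jacobian is $1$.

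So (14) equals $q\,\pi_r(h_1,\dots,h_{m-1})$, where $\pi_r$ is the density of $(X_r(x_j,t_j))_{j<m}$. For $m=1$ we read $\pi_r=1$. By (12), we have proved the following local limit theorem.

**Proposition 3.** *Uniformly for bounded $h_1,\dots,h_{m-1}$, we have $\pi_r=O(1)$ and*

$$f_m(h_1,\dots,h_{m-1},0)=\frac{q\,e^{-\frac43N^2}}{4N}\big(\pi_r(h_1,\dots,h_{m-1})+o(1)\big).$$

## 7. Proof of Theorem 1

**(c)** The density in question is $\ell^{-1/4}f_1(0)$. Apply Proposition 3 with $m=1$. In particular, $f_1(0)>0$ for large $\ell$.

**(b)** Order the times and take $m=d+1$. The limit in $\varepsilon$ exists because (1) is differentiable in $h_m$ and $f_1(0)>0$.

Let $f^\varepsilon$ be the density of $\mathbf Y$ under $\mathbb P_{\ell,\varepsilon}$. As $\varepsilon\downarrow0$, it converges locally uniformly to $f_m(\cdot,0)/f_1(0)$. By Proposition 3, this ratio is $\pi_r+o(1)$, locally uniformly. For any bounded box $D\subset\mathbb R^d$, the total variation distance is

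$$\int(\pi_r-f^\varepsilon)^+\le\mathbb P(\mathbf X_r\notin D)+|D|\sup_D|\pi_r-f^\varepsilon|.$$

The last term has $\overline{\lim}$ equal to $0$. The laws of $\mathbf X_r$ are tight, being continuous in $r$ on the compact set $[0,\infty]$. Letting $D$ increase to $\mathbb R^d$ proves (b).

**(a)** We show that for every bounded Lipschitz function $\psi$,

$$\overline{\lim}\ \big|\mathbb E_{\ell,\varepsilon}\psi(\mathbf Y)-\mathbb E\psi(\mathbf X_{r_*})\big|=0.\tag{15}$$

For distinct times, this follows from (b) and continuity in $r$.

For general times we argue as in [LW, Lemma 3.6]. Choose distinct $t_1',\dots,t_d'\in(0,1)$ with $t_j'\ne t_j$, and note that

$$|\psi(\mathbf y)-\psi(\mathbf y')|\le C\sum_j\min(1,|y_j-y_j'|).$$

Apply the distinct-time case to the points $(x_j,t_j')_{j\le d}$, and to each pair $(x_j,t_j),(x_j,t_j')$. This bounds the left side of (15) by

$$2C\sum_j\mathbb E\min\big(1,\,|X_{r_*}(x_j,t_j)-X_{r_*}(x_j,t_j')|\big),$$

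which tends to $0$ as $t_j'\to t_j$. So (15) holds.

The coordinates of $\mathbf X_{r_*}$ have no atoms, since each contains the independent Gaussian summand $B(t_j)$. Squeezing the indicator of $\{\mathbf y\ge\mathbf h\}$ between Lipschitz functions gives (a). ∎

This completes the proof of the theorems of [BL24].

## 8. Removing the upper bound on the period

It remains to prove (8) without assuming $\log p\ll\ell^{3/2}$. Section 4 already covers $r\le1$, so let $r\ge1$ and $\delta=1/r$. We claim that

$$|I_{\mathbf n}|\le C^{|\mathbf n|}\prod_j|\kappa_j|^{n_j}\qquad(\mathbf n\ge\mathbf 1).\tag{16}$$

Summing a geometric series then gives (8).

Expand (2) into at most $\prod_j(n_j+n_{j+1})!\le4^{|\mathbf n|}(\mathbf n!)^2$ monomials. We have $|e^\Phi Z_{\mathbf n}|\le C^{|\mathbf n|}$. After the factors $\kappa_j$ are removed, a root $c$ of level $j$ with coordinate $\xi$ carries the weight

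$$\nu(c)^2=F_j^\pm(\xi)\,e^{\theta_j(c)}/c,$$

where $\nu(c)$ is either square root. So it suffices to bound the weighted sum of each monomial by $C^{|\mathbf n|}$. By Lemma 2,

$$|\nu(c)|\le C(p\ell)^{-1/4}e^{-|\xi|},\qquad |c\,\nu(c)|\le C(p\ell)^{1/4}.\tag{17}$$

Fix a monomial. Regard its $2|\mathbf n|$ summation variables as vertices, and its matrix entries as edges. A variable of level $j$ lies on one edge from $K_{j-1}$ and one from $K_j$. So the graph is a disjoint union of cycles, with double edges allowed.

The weighted sum converges absolutely by the entry bound of Section 4. It therefore factors over the cycles. Each cycle gives the trace of a product of matrices, one for each edge. There are two kinds of edge.

*Edges within a level* give the matrix $\nu(a)\nu(b)/(a+b)$. By (4), (17) and $|a+b|\ge\sqrt{p\ell}$, its Hilbert–Schmidt norm is at most $C(1+r)/(p\ell)\le C$.

*Edges between levels $j$ and $j+1$* give the matrix

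$$\frac{\nu(c)\nu(c')}{c-c'}=\frac{c\,\nu(c)\cdot\nu(c')+\nu(c)\cdot c'\nu(c')}{c^2-c'^2}.$$

Number the roots on each level by integers $k,k'$. Then $c^2-c'^2=2(\lambda+2\pi\mathrm i(k-k'))$ with $\operatorname{Re}\lambda=r\delta=1$. The numbers $1/(\lambda+2\pi\mathrm ik)$ are the Fourier coefficients of $e^{-\lambda s}/(1-e^{-\lambda})$ on $[0,1]$, a function bounded by $2$. Hence the matrix $1/(c^2-c'^2)$ has operator norm at most $1$. By (17), the edge matrix has operator norm at most $C$.

Every cycle has at least two edges of the first kind. Indeed, if $j$ is its highest level, it uses an edge from $K_j$, and that edge cannot reach level $j+1$. Likewise, if $j'$ is its lowest level, it uses an edge from $K_{j'-1}$ that stays on level $j'$.

The trace of a product is bounded by the Hilbert–Schmidt norms of two factors times the operator norms of the others. So a cycle of length $k$ contributes at most $C^k$. The lengths sum to $2|\mathbf n|$, which proves (16). Theorem 1 therefore holds for all $p\ge3\ell^{-1}\log\ell$. ∎
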